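\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=1.15in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmHyp}{Theorem \ref{thm:hyp}}
\newtheorem*{thmIFP}{Theorem \ref{thm:ifp}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Out}{Out}

\title[Cannon--Thurston maps and isolated flats]{A short proof of the
nonexistence of Cannon--Thurston maps for $\CAT(0)$ groups with isolated flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beeker, Cordes, Gardam, Gupta and Stark proved that an infinite, infinite-index
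normal subgroup of a $\CAT(0)$ group with isolated flats has no
Cannon--Thurston map if it is hyperbolic or is itself $\CAT(0)$ with isolated
flats. We prove both cases using closest-point projection to a flat and the
stability of quasi-geodesics. The proof needs no group splittings, train tracks
or laminations, and no information about outer automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}

A Cannon--Thurston map extends the inclusion of a subgroup continuously to the
boundaries. Cannon and Thurston \cite{CT} constructed such a map for the fiber
subgroup of a closed hyperbolic $3$-manifold that fibers over the circle, and
Mitra (Mj) \cite{Mitra} did so for every hyperbolic normal subgroup of a
hyperbolic group. Groups acting geometrically on $\CAT(0)$ spaces with isolated
flats also have a canonical visual boundary \cite{HK}, so one can ask whether
Mitra's theorem holds for them. Beeker, Cordes, Gardam, Gupta and Stark
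\cite[Theorems 5.3 and 5.6]{BCGGS} showed that it always fails. This paper gives
a short proof of their two theorems. As in \cite{BCGGS}, a space with isolated
flats is required to contain a flat and not to be quasi-isometric to a Euclidean
space.

\begin{thmHyp}
If $H$ is an infinite hyperbolic normal subgroup of a $\CAT(0)$ group $G$ with
isolated flats, then $(H,G)$ has no Cannon--Thurston map.
\end{thmHyp}

\begin{thmIFP}
If $G$ and $H$ are $\CAT(0)$ groups with isolated flats and $H$ is a normal
subgroup of infinite index in $G$, then $(H,G)$ has no Cannon--Thurston map.
\end{thmIFP}

The original proof of the first theorem finds an infinite-order element of $H$
that translates a flat. Its existence is deduced from the theorem that $\Out(H)$
has no purely atoroidal $\Z^2$ subgroup \cite[Theorem 4.5]{BCGGS}. That theorem
rests on Stallings--Dunwoody and JSJ decompositions, on centralizers of
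pseudo-Anosov maps, and on the Feighn--Handel classification of abelian
subgroups of $\Out(F_r)$ \cite{FH}. The original proof of the second theorem
uses a structure theorem for $H$ \cite[Theorem 3.3]{BCGGS}, relative JSJ theory
and attracting laminations. We use none of these results. In particular, we do
not reprove the two auxiliary theorems, which are of independent interest.

We know of no other proof of the two theorems. The related results we know
concern different boundaries. Pal \cite{Pal} gives conditions for existence on
Bowditch boundaries. Nonexistence on Morse and contracting boundaries is treated
in \cite{BCGGS,CRSZ,PP,CCGSZ}.

\subsection*{Method of proof}

Let $G$ act geometrically on $X$, let $F \subset X$ be a maximal periodic flat,
and suppose that a Cannon--Thurston map $f$ exists. The image of $f$ contains
the sphere $\p F$, and the translations of $F$ fix this sphere pointwise.

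If $H$ is hyperbolic, choose a direction in $F$ orthogonal to all translations
of $F$ that lie in $H$. Define the \emph{height} of an element of $H$ by
projecting its orbit point to $F$ and taking the coordinate in this direction.
Elements of large height are far from $F$, where the projection is strongly
contracting. Now conjugate a geodesic line of $H$ of large height by a long
upward translation $t \in G$, and straighten the result. The translation raises
the height by an amount that we may choose. The straightening moves points a
distance that depends on $t$, but by contraction it lowers the height by at most
a constant \emph{independent of $t$}. Iteration therefore pushes the line to
infinity and brings its endpoints together. Since $t$ fixes $\p F$, two nearby
points of $\p H$ over the top of $\p F$ must have the same image. This is
incompatible with $f$ covering $\p F$.

If $H$ has isolated flats, take a flat $E$ for $H$ and the corresponding flat
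$F$ for $G$. Counting conjugacy classes shows that $f(\p E)$ is a proper subset
of $\p F$. A point of $\p H$ mapping to the rest of $\p F$ can be translated
towards $\p E$ without changing its image, and this contradicts continuity.

Several ingredients are already in \cite{BCGGS}: the trivial action of
translations on $\p F$ as the source of the contradiction, the size of the limit
set of $H$, projections to flats, and the use of the finiteness of conjugacy
classes of maximal abelian subgroups in their Lemma 3.2. Our second argument is a
variant of their Lemma 5.1. Carrying geodesics along by automorphisms comes from
Mosher \cite{Mosher} and from Mitra's ladders \cite{Mitra}. It is also used in
\cite{BHLM} to avoid laminations when bounding Cannon--Thurston fibers. Playing
a large gain against a bounded loss is familiar from the study of attracting
fixed points of free group automorphisms \cite{Cooper,GJLL}. What we add is the
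height function, which makes it unnecessary to know whether $H$ meets the
stabilizer of a flat at all.

\section{Preliminaries}

\subsection{Visual boundary}

All spaces are proper and geodesic. An action is \emph{geometric} if it is
proper, cocompact and isometric. If $X$ is hyperbolic or $\CAT(0)$, then its
visual compactification $X \cup \p X$ is compact and metrizable, and isometries
extend to it. Moving the terms of a sequence by a bounded amount does not change
a limit in $\p X$.

Fix a Cayley graph of a hyperbolic group $H$, and call its bi-infinite geodesics
\emph{lines}. Any two distinct points of $\p H$ are joined by a line, and $H$
contains no $\Z^2$. We also use two standard facts; see
\cite[Chapter III.H]{BH} and \cite{GH}.

\begin{enumerate}
\item[(H1)] Let $\ell_n$ be lines with endpoints $\eta_n,\eta_n'$, where
$\eta_n \to \eta$. Then $\eta_n' \to \eta$ if and only if
$d(1,\ell_n) \to \infty$. In this case every sequence of vertices
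$h_n \in \ell_n$ converges to $\eta$.
\item[(H2)] (Stability of quasi-geodesics.) An automorphism $\phi$ of $H$
extends to a homeomorphism of $H \cup \p H$. There is $L = L(\phi)$ such that if
a line $\ell$ joins $\eta$ to $\eta'$ and a line $\ell'$ joins $\phi(\eta)$ to
$\phi(\eta')$, then every vertex of $\ell'$ is within distance $L$ of $\phi(h)$
for some vertex $h$ of $\ell$.
\end{enumerate}

\subsection{\texorpdfstring{$\CAT(0)$}{CAT(0)} groups with isolated flats}

A \emph{flat} is an isometrically embedded Euclidean space of dimension at least
two.

\begin{defn} \label{def:ifp}
Let $G$ act geometrically on a $\CAT(0)$ space $X$ that is not quasi-isometric
to a Euclidean space. We say that $X$ and $G$ have \emph{isolated flats} if
there is a nonempty $G$-invariant family $\cF$ of flats such that
\begin{enumerate}
\item every flat of $X$ lies in a uniformly bounded neighborhood of a member of
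$\cF$, and
\item for each $\rho$, the $\rho$-neighborhoods of distinct members of $\cF$
intersect in sets of uniformly bounded diameter.
\end{enumerate}
\end{defn}

Every $\CAT(0)$ space on which such a group acts geometrically has isolated
flats \cite[Theorem 1.2.1]{HK}. We need two further facts. The first is due to
Hruska and Kleiner \cite{HK}. The second is a basic property of projections in
relatively hyperbolic spaces \cite{DS,Sisto}. Both are stated in this form in
\cite{HR}, where the second has a short direct proof.

\begin{thm}[{\cite[Theorems 5.2 and 5.6]{HR}}] \label{thm:facts}
Let $G$, $X$ and $\cF$ be as in Definition~\ref{def:ifp}.
\begin{enumerate}
\item The stabilizer of each $F \in \cF$ acts cocompactly on $F$. These
stabilizers are exactly the maximal virtually abelian subgroups of $G$ of rank
at least two, and they form finitely many conjugacy classes.
\item There is $\kappa > 0$ such that, for $F \in \cF$ and $z \in X$, every
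geodesic from $z$ to a point of $F$ passes within $\kappa$ of the point of $F$
closest to $z$.
\end{enumerate}
\end{thm}

\begin{notation} \label{nota}
Given $F \in \cF$, put $P = \Stab_G(F)$ and let $\pi \colon X \to F$ be the
closest-point projection. It is $1$-Lipschitz and $P$-equivariant. Fix $x \in F$
and regard $F$ as a Euclidean vector space with origin $x$. Let $T \le P$
consist of the elements that act on $F$ by translations. By Bieberbach's
theorem, $T$ has finite index in $P$, and $t \mapsto tx$ is a homomorphism with
finite kernel from $T$ onto a lattice in $F$. The group $T$ fixes $\p F$
pointwise.
\end{notation}

\begin{lemma} \label{lem:proj}
The projection $\pi$ has the following properties.
\begin{enumerate}
\item If $r>0$, $d(z,w) \le r$ and $d(z,F) \ge r(r+\kappa)$, then
$d(\pi(z),\pi(w)) \le \kappa+1$.
\item For $z_n \in X$ and $\xi \in \p F$, we have $z_n \to \xi$ if and only if
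$\pi(z_n) \to \xi$.
\item If $a_n \in P$ and $a_n x \to \xi \in \p F$, then $a_n \zeta \to \xi$ for
every $\zeta \in \p X \setminus \p F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $p = \pi(z)$ and $q = \pi(w)$. By Theorem~\ref{thm:facts}(2), some
$m \in [q,z]$ is within $\kappa$ of $p$. Then $d(q,m) \le r+\kappa$, so $m$ lies
a fraction $s \le 1/r$ of the way from $q$ to $z$. Let $m'$ lie the same
fraction of the way from $q$ to $w$. Convexity of the metric gives
$d(m,m') \le sr \le 1$. As $\pi(m') = q$, we get
$d(p,q) \le d(p,m') \le \kappa+1$.

(2) The geodesic $[x,z_n]$ passes within $\kappa$ of $\pi(z_n)$, so
$\pi(z_n) \to \xi$ implies $z_n \to \xi$. Conversely, suppose $z_n \to \xi$. For
each point $p$ on the ray $[x,\xi) \subset F$,
\[
 d(x,\pi(z_n)) \ \ge\ d(z_n,x) - d(z_n,F) \ \ge\ d(z_n,x) - d(z_n,p)
 \ \longrightarrow\ d(x,p).
\]
Thus $\pi(z_n)$ accumulates only on $\p F$. By the first implication, its only
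accumulation point is $\xi$.

(3) Choose $z_m \in X$ converging to $\zeta$. The sequence $\pi(z_m)$ is
bounded, since otherwise (2) would give $\zeta \in \p F$. Choose $m(n)$ so that
$a_n z_{m(n)}$ is within $1/n$ of $a_n\zeta$ in a fixed metric on $X \cup \p X$.
The points $\pi(a_n z_{m(n)}) = a_n \pi(z_{m(n)})$ are at bounded distance from
$a_n x$, so they converge to $\xi$. By (2), $a_n z_{m(n)} \to \xi$, and hence
$a_n \zeta \to \xi$.
\end{proof}

\subsection{Cannon--Thurston map}

We use the definition of \cite{BCGGS}.

\begin{defn}
Let $H \le G$ act geometrically on hyperbolic or $\CAT(0)$ spaces $Y$ and $X$,
respectively, with basepoints $y$ and $x$. A \emph{Cannon--Thurston map} is a
continuous map $f \colon \p Y \to \p X$ such that $h_n x \to f(\eta)$ whenever
$h_n \in H$ and $h_n y \to \eta \in \p Y$.
\end{defn}

Such a map is $H$-equivariant and does not depend on the basepoints. Our proofs
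apply to every choice of $X$ and $Y$. If $H$ is hyperbolic, an orbit map is a
quasi-isometry from its Cayley graph to $Y$ and identifies the boundaries. In
that case we may take $Y$ to be the Cayley graph and $y=1$.

\begin{lemma} \label{lem:onto}
Let $G$, $X$ and $\cF$ be as in Definition~\ref{def:ifp}, and let
$H \triangleleft G$ be infinite. If $f \colon \p Y \to \p X$ is a
Cannon--Thurston map for $(H,G)$, then $\p F \subset f(\p Y)$ for every
$F \in \cF$.
\end{lemma}

\begin{proof}
Let $\Lambda \subset \p X$ be the set of accumulation points of $Hx$. It is
closed and nonempty, and $\Lambda \subset f(\p Y)$ by compactness of
$Y \cup \p Y$. It is $G$-invariant, because $gHx = Hgx$ is at finite Hausdorff
distance from $Hx$ for each $g \in G$.

Since $X$ is not quasi-isometric to $F$, some $g \in G$ has $gF \ne F$. The
spheres $\p F$ and $g\,\p F$ are disjoint by Definition~\ref{def:ifp}(2), so the
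invariant set $\Lambda$ contains a point $\zeta \notin \p F$. Every
$\xi \in \p F$ is the limit of a sequence $a_n x$ with $a_n \in P$. By
Lemma~\ref{lem:proj}(3), $\xi = \lim a_n \zeta \in \Lambda$.
\end{proof}

\section{The nonexistence of Cannon--Thurston maps}

Throughout this section, $G$, $X$ and $\cF$ are as in Definition~\ref{def:ifp}.

\subsection{Hyperbolic normal subgroups}

Let $H \triangleleft G$ be infinite and hyperbolic. Fix any $F \in \cF$ and use
Notation~\ref{nota}. The group $H \cap T$ is virtually abelian and contains no
$\Z^2$, so the vectors in $(H \cap T)x$ span a subspace of dimension at most
one. Choose a unit vector $e \in F$ orthogonal to this subspace, and define the
\emph{height} of $z \in X$ to be
\[
 \beta(z) = \la \pi(z), e \ra .
\]
Then
\begin{equation} \label{eq:height}
 \beta(az) = \beta(z) + \la ax, e \ra \qquad (a \in T,\ z \in X).
\end{equation}
In particular, $\beta$ is invariant under $H \cap T$. For a line $\ell$ in the
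Cayley graph of $H$, let $\beta(\ell)$ be the infimum of $\beta(hx)$ over the
vertices $h$ of $\ell$.

Since $Tx$ is a lattice in $F$, we may fix $t \in T$ with
$\la tx,e \ra \ge \kappa+2$. Let $\phi$ be the automorphism
$h \mapsto tht^{-1}$ of $H$.

\begin{lemma} \label{lem:push}
There is a constant $M$ with the following property. If a line $\ell$ from
$\eta$ to $\eta'$ has $\beta(\ell) \ge M$, then every line $\ell'$ from
$\phi(\eta)$ to $\phi(\eta')$ has $\beta(\ell') \ge \beta(\ell)+1$.
\end{lemma}

\begin{proof}
Take $L = L(\phi)$ from (H2), and let $r>0$ be the maximum of $d(x,t^{-1}ux)$
over the finitely many $u \in H$ of length at most $L$.

Consider the set of $h \in H$ with $d(hx,F) \le r(r+\kappa)$. Since $T$ acts
cocompactly on $F$ and $G$ acts properly on $X$, this set lies in finitely many
cosets $Tg$. Two elements of $H$ in the same coset differ on the left by an
element of $H \cap T$, so their orbit points have the same height. Hence
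$\beta(hx)$ takes only finitely many values on this set. Choose $M$ larger than
all of them.

Now let $h'$ be a vertex of $\ell'$. By (H2), $h' = tht^{-1}u$ for a vertex $h$
of $\ell$ and some $u \in H$ of length at most $L$. Thus $d(thx,h'x) \le r$.
Since $\beta(hx) \ge M$, we also have $d(thx,F) = d(hx,F) > r(r+\kappa)$.
Lemma~\ref{lem:proj}(1) and \eqref{eq:height} give
\[
 \beta(h'x) \ \ge\ \beta(thx) - (\kappa+1) \ \ge\ \beta(hx)+1
 \ \ge\ \beta(\ell)+1. \qedhere
\]
\end{proof}

\begin{thm} \label{thm:hyp}
If $H$ is an infinite hyperbolic normal subgroup of a $\CAT(0)$ group $G$ with
isolated flats, then $(H,G)$ has no Cannon--Thurston map.
\end{thm}

\begin{proof}
Suppose $f \colon \p H \to \p X$ is a Cannon--Thurston map. For $h \in H$, the
point $\phi(h)x$ is at distance $d(x,tx)$ from $thx$. Passing to limits gives
\begin{equation} \label{eq:equiv}
 f(\phi(\eta)) = t f(\eta) \qquad (\eta \in \p H).
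\end{equation}

We first find a line of large height whose endpoints have distinct images in
$\p F$. Let $\xi \in \p F$ be the direction of $e$. Since $\dim F \ge 2$, there
are points $\xi_i \in \p F \setminus \{\xi\}$ converging to $\xi$. By
Lemma~\ref{lem:onto}, choose $\eta_i \in \p H$ with $f(\eta_i) = \xi_i$. After
passing to a subsequence, $\eta_i \to \eta$. Then $f(\eta) = \xi$, so
$\eta_i \ne \eta$, and there is a line $\gamma_i$ from $\eta$ to $\eta_i$.

By (H1), any sequence of vertices $h_i \in \gamma_i$ converges to $\eta$. Hence
$h_i x \to \xi$, and $\pi(h_i x) \to \xi$ by Lemma~\ref{lem:proj}(2). It follows
that $\beta(h_i x) \to +\infty$. As the vertices were arbitrary,
$\beta(\gamma_i) \to +\infty$. Fix $i$ with $\beta(\gamma_i) \ge M$.

For $n \ge 1$, let $\ell_n$ be a line from $\phi^n(\eta)$ to $\phi^n(\eta_i)$.
Lemma~\ref{lem:push} and induction give $\beta(\ell_n) \ge M+n$. Heights are
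bounded on each finite subset of $H$, so $d(1,\ell_n) \to \infty$. By (H1),
along a subsequence, $\phi^n(\eta)$ and $\phi^n(\eta_i)$ converge to the same
point $\omega \in \p H$. But $t$ fixes $\p F$ pointwise, so \eqref{eq:equiv}
gives $f(\phi^n(\eta)) = \xi$ and $f(\phi^n(\eta_i)) = \xi_i$ for all $n$. By
continuity, $\xi = f(\omega) = \xi_i$, a contradiction.
\end{proof}

\subsection{Normal \texorpdfstring{$\CAT(0)$}{CAT(0)} subgroups with isolated
flats}

Now let $H \triangleleft G$ have infinite index and act geometrically on a
$\CAT(0)$ space $Y$ with isolated flats. Fix a member $E$ of the family of flats
of $Y$ and a point $y \in E$, and put $B = \Stab_H(E)$.

\begin{lemma} \label{lem:index}
There is $F \in \cF$ whose stabilizer $P$ contains $B$ with infinite index.
\end{lemma}

\begin{proof}
The group $B$ is virtually $\Z^k$ with $k \ge 2$. By the Flat Torus Theorem
\cite[Theorem II.7.1]{BH}, a finite-index subgroup of $B$ preserves a flat in
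$X$. So each orbit $Bz$ in $X$ lies in a bounded neighborhood of one flat
$F \in \cF$. If $g \in G$ normalizes $B$, then the unbounded set $gBz = Bgz$
lies in bounded neighborhoods of both $gF$ and $F$. Thus $gF = F$ by
Definition~\ref{def:ifp}(2), and $B \le N_G(B) \le P$.

By Theorem~\ref{thm:facts}(1), $H$ has finitely many conjugacy classes of
maximal virtually abelian subgroups of rank at least two. The group $G$ permutes
these classes, and the class of $B$ has stabilizer $H N_G(B) \le HP$. Therefore
$HP$ has finite index in $G$, and
\[
 [P:B] \ \ge\ [P : H \cap P] \ =\ [HP:H] \ =\ \infty. \qedhere
\]
\end{proof}

\begin{thm} \label{thm:ifp}
If $G$ and $H$ are $\CAT(0)$ groups with isolated flats and $H$ is a normal
subgroup of infinite index in $G$, then $(H,G)$ has no Cannon--Thurston map.
\end{thm}

\begin{proof}
Suppose $f \colon \p Y \to \p X$ is a Cannon--Thurston map. Take $F$ from
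Lemma~\ref{lem:index}, use Notation~\ref{nota}, and put $A = B \cap T$. Then $A$
has infinite index in $T$, so $Ax$ spans a proper subspace $V$ of $F$. Also $A$
has finite index in $B$, so it acts cocompactly on $E$. Every $\omega \in \p E$
is therefore the limit of a sequence $a_n y$ with $a_n \in A$, and
$f(\omega) = \lim a_n x \in \p V$. Thus $f(\p E) \subset \p V$.

By Lemma~\ref{lem:onto}, some $\eta \in \p Y$ has
$f(\eta) \in \p F \setminus \p V$. In particular $\eta \notin \p E$. Choose
$a_n \in A$ with $a_n y \to \omega \in \p E$. Lemma~\ref{lem:proj}(3), applied
to the flat $E$ in $Y$, gives $a_n \eta \to \omega$. Since $A$ fixes $\p F$
pointwise,
\[
 f(\eta) \ =\ a_n f(\eta) \ =\ f(a_n \eta) \ \longrightarrow\ f(\omega)
 \in \p V,
\]
a contradiction.
\end{proof}

\end{document}
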